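# Two Neighbors Suffice: Existence and Asymptotic Normality of Balanced $k$-Nearest Neighbor Imputation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balanced $k$-nearest neighbor imputation calibrates the donor probabilities and then draws the donors by balanced sampling. Its consistency was known only under assumptions that exclude continuous auxiliary variables, and it was not known when the calibration has a solution. For arbitrary auxiliary values, we show that the mean square error has worst-case order exactly $k/n$ under the linear model. For random auxiliary values, we show that the calibration has a solution, with probability tending to one, as soon as $k=2$. Under a regular density, the total estimator is root-$n$ consistent and asymptotically normal for every $k\ge2$ and in every dimension $q$. When imputation classes are used, the linear model can be replaced by any regression function of smoothness greater than $q/2$. A small change in the selection of donors makes the estimator efficient, while every imputed value remains an observed one.

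## 1 Introduction

Missing items in a survey file are commonly filled with values reported by similar respondents. Such hot-deck methods return a file made of real values. Their error is hard to control, however, because a donor rarely has the same auxiliary values as its recipient.

With one auxiliary variable, this discrepancy is harmless (Chen and Shao, 2000). With $q$ variables, it creates a bias that can exceed the standard error (Abadie and Imbens, 2006; Yang and Kim, 2017). Even for smooth regression functions, the bias has order $(k/n)^{2/q}$ (Viel, Truquet and Yamane, 2025), and that of optimal pair matching is negligible only up to $q=3$ (Jin, 2026).

The usual remedies rely on a fitted regression (Abadie and Imbens, 2011; Lin, Ding and Han, 2023; Holzmann and Meister, 2024; Dagdoug and Haziza, 2026). So does the balanced imputation of residuals (Chauvet, Deville and Haziza, 2011; Chauvet and Do Paco, 2018). The imputed values are then no longer observed values. Wang and Zubizarreta (2019) obtain an efficient estimator by matching under $o(\sqrt n)$ balance constraints. Their matches are not restricted to nearest neighbors, and their propensity must have smoothness greater than $q$.

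Hasler and Tillé (2015) proposed balanced $k$-nearest neighbor imputation (b$k$NNI), which keeps the donors among the nearest neighbors and reproduces the estimated auxiliary totals. Their Proposition states that the imputed mean is consistent. It assumes that the calibration has a solution and that a linear model holds. It also assumes exact balance for each nonrespondent, exactness of a variance approximation, and a small overlap between neighborhoods (their assumptions A5–A7). The first of these three forces all the possible donors of a nonrespondent to have identical auxiliary values. For continuous variables and $k\ge2$, this has probability zero.

In this paper, A5–A7 are replaced by a positive lower bound on the response probabilities, and the sharp worst-case rate is obtained. For random auxiliary values, the existence of the calibrated probabilities is then proved for all $k\ge 2$. Finally, consistency is strengthened to asymptotic normality, and the linear model is relaxed to a smoothness condition.

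Sections 2 and 3 set out the framework and the method. Section 4 treats arbitrary auxiliary values, Section 5 the existence problem, and Section 6 the limit distribution. Section 7 concludes. All proofs are in the Appendix.

## 2 Notation and nonresponse framework

A sample $S$ is drawn from $U=\{1,\dots,N\}$ with design $p(\cdot)$, inclusion probabilities $\pi_i,\pi_{ij}$ and weights $d_i=1/\pi_i$. Unit $i$ carries auxiliary values $x_i\in[0,1]^q$ and a value
$$y_i=m(x_i)+\varepsilon_i ,$$
where $m$ is bounded. We write $m_i=m(x_i)$. The sample splits into respondents $S_r$ and nonrespondents $S_m$. Let $r_i$ be the response indicator and $n_m=\#S_m$.

Put $\phi_{ij}=1$ if $i$ is the donor of $j$, and $\phi_{ij}=0$ otherwise. The total $Y=\sum_Uy_i$ is estimated by
$$\widehat Y_I=\sum_{i\in S_r}w_iy_i,\qquad w_i=d_i+\sum_{j\in S_m}d_j\phi_{ij}.$$
We set $w_i=0$ outside $S_r$ and $\widehat Y=\sum_Sd_iy_i$. The letters $c$ and $C$ denote positive constants, and $n\to\infty$ is the order of the sample size. The following assumptions hold throughout.

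- **(A1)** $|\pi_{ij}-\pi_i\pi_j|\le Cn/N^2$ for $i\ne j$.
- **(A2)** $d_i\le CN/n$ and $\sum_U\pi_i\le Cn$.
- **(A3)** Given the auxiliary values and $S$, units respond independently with probabilities $\theta_i\ge\theta_0>0$. Given also $S_r$, the errors $\varepsilon_i$ are centered and uncorrelated, with bounded variances.

## 3 The imputation method

### 3.1 Neighborhoods and classes

Distances are measured by $|v|=(v^\top\Sigma^{-1}v)^{1/2}$, for a fixed positive definite matrix $\Sigma$. The cube is divided into $J^q$ equal cubes, called classes, and imputation is carried out independently in each. Put $M=n/J^q$.

The set $\mathrm{knn}(j)$ consists of the $k$ respondents of the class that are nearest to $j$, or of all of them if there are fewer than $k$. Ties are broken in the order $j+1,j+2,\dots$ modulo $N$.

The calibration variables are the polynomials of degree at most $\kappa\ge1$, whose space is denoted by $\mathcal P$. The method of Hasler and Tillé (2015) is the case $J=\kappa=1$.

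### 3.2 The matrix of imputation probabilities

A matrix of imputation probabilities $\psi$ is nonnegative, has unit column sums, and satisfies $\psi_{ij}=0$ unless $i\in\mathrm{knn}(j)$. It is *calibrated* if, in each class,
$$\sum_{j\in S_m}d_j\sum_{i}\psi_{ij}\{b(x_i)-b(x_j)\}=0\qquad\text{for all }b\in\mathcal P.\tag{1}$$
For $g\in\mathcal P$, define
$$\psi_{ij}(g)=\frac{e^{g(x_i)}}{\sum_{l\in\mathrm{knn}(j)}e^{g(x_l)}},\qquad i\in\mathrm{knn}(j).$$
Algorithm 1 of Hasler and Tillé (2015) starts from $\psi(0)$ and alternates raking on (1) with normalization of the columns. The b$k$NNI uses its limit. If no calibrated limit exists, $\psi(0)$ is used.

### 3.3 Selection of the donors

The donors are drawn by the stratified cube method of Hasler and Tillé (2014), with the fast flight phase of Chauvet and Tillé (2006). Each column is a stratum, and the columns are put in random order. In each class, this produces a finite martingale $\Psi(t)$ of matrices of imputation probabilities, going from $\psi$ to $\phi$. Only the following properties are needed, for some constant $L$.

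- **(S1)** Each step changes at most $L$ cells.
- **(S2)** Columns are taken up in a uniformly random order and are unchanged before that. When a column is taken up, at most $L$ cells of earlier columns are fractional.
- **(S3)** The totals $\sum_{i,j}d_j\Psi_{ij}b_i$ of the balancing variables $b$, which span $\mathcal P$, remain constant until at most $L$ cells are fractional.

With $Q$ balancing variables, these hold with $L=3Q$. Indeed, the flight within a column moves $Q+1$ cells at a time and leaves at most $Q$ fractional cells. It can be postponed until the column is taken up. After a flight on merged columns, $a$ unfinished columns contain at least $2a$ and at most $a+Q$ fractional cells, hence at most $2Q$.

## 4 Arbitrary auxiliary values

**Proposition 1.** *Let $J=1$ and $1\le k\le n$, and let the $x_i$ be fixed and arbitrary. Let $\psi$ be any matrix of imputation probabilities determined by $(S,S_r)$, and suppose (S1) holds.*

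1. *Let $m\in\mathcal P$ and $\Gamma\ge1$. Let $\mathcal F$ be the event that $\psi$ is calibrated and $\max\psi_{ij}\le\Gamma/k$. Then*
$$\mathrm E\Big[\Big(\frac{\widehat Y_I-Y}{N}\Big)^2 1_{\mathcal F}\Big]\le\frac{C\,\Gamma}{n}.$$
*For $\Gamma=k$, the condition on $\max\psi_{ij}$ is automatic.*
2. *Let $m$ have modulus of continuity $\omega$. Whether or not $\psi$ is calibrated,*
$$\mathrm E\Big[\frac{|\widehat Y_I-Y|}{N}1_{S_r\neq\emptyset}\Big]\le C\Big\{\sqrt{k/n}+\omega\big((k/n)^{1/q}\big)\Big\}.$$
*Hence the estimator is consistent for every continuous $m$ if $k=o(n)$.*
3. *For large $n$ and every $2\le k\le n/2$, there is a census with $q=\kappa=1$ and $m=0$ such that a calibrated matrix exists with probability at least $1/3$. Whichever calibrated matrix is used, the expectation in part 1 with $\Gamma=k$ is at least $ck/n$. If $k/n\not\to0$, the estimator is not consistent.*

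A bounded $k$ therefore gives the parametric rate under the linear model. For larger $k$, calibration can concentrate the probabilities on a few donors. The proof of Hasler and Tillé (2015) takes $\psi_{ij}=O(1/k)$ for granted, which amounts to a bounded $\Gamma$.

## 5 Choice of $k$ and existence of the calibrated matrix

Part 3 above uses a specially built population. From now on, the auxiliary values are random.

- **(B1)** The $x_i$ are independent with a fixed law $\mu$, and $\theta_i=\theta(x_i)\in[\theta_0,1-\theta_0]$.
- **(B2)** There is a function $u$ with values in $[c,C]$ such that $p_i=n/\{Nu(x_i)\}\le1$ and $\max_i|\pi_i/p_i-1|\to0$ in probability. With probability tending to one, $p(s)\le n^Cp^\circ(s)$ for all $s$, where $p^\circ$ is the Poisson design with probabilities $p_i$.

Assumption (B2) covers a census, Poisson sampling and simple random sampling. It also covers rejective sampling of size $n$ when $\mathrm E(1/u)=1$ and $p_i\le1-c$ (Hájek, 1964). The last two designs are $p^\circ$ conditioned on an event of probability of order $n^{-1/2}$.

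One of the following two conditions is imposed on $\mu$.

- **(C1)** $J=1$, $q\ge2$, and $\mu$ is not singular with respect to Lebesgue measure.
- **(C2)** $\mu$ has a positive continuous density $f$ on $[0,1]^q$, the functions $u$ and $\theta$ are continuous, and $M\ge n^\delta$ for some $\delta>0$.

Condition (C1) allows atoms, an irregular support and an arbitrary density.

**Proposition 2.** *Suppose (B1), (B2), and either (C1) or (C2) hold. With probability tending to one, in every class and simultaneously for all $k\ge2$, there is a calibrated matrix of the form $\psi(\hat g)$, and the raking algorithm converges to it.*

The value 2 cannot be lowered. For $k=1$ the matrix is forced, and with equal weights and a density, (1) is a nontrivial linear relation between the $x_i$, which has probability zero.

Hasler and Tillé (2015) found the necessary condition $k\ge1+q/n_m$ and recommended the smallest $k$ that works. Their necessary condition is thus asymptotically sufficient, and their rule selects $k=2$. Under (C2), two neighbors can even satisfy of order $n^{1-\delta}$ constraints, although they offer only $n_m$ free parameters.

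## 6 Asymptotic properties of the total estimator

### 6.1 Asymptotic normality

Two assumptions on the variable of interest are added.

- **(B3)** Given the auxiliary values, $S$ and $S_r$, the errors are independent, with bounded third absolute moments. Their variances are $\sigma_i^2=\sigma^2(x_i)$, where $\sigma^2$ is positive and continuous.
- **(B4)** On each class, $m$ is within $o(n^{-1/2})$ of an element of $\mathcal P$, uniformly over points and classes.

Assumption (B4) holds under the linear model with $J=\kappa=1$. By Taylor's formula, it also holds if $m$ is Hölder of order $s>q/2$, with $\kappa\ge\lceil s\rceil-1$ and $J=\lceil n^\alpha\rceil$ for some $1/(2s)<\alpha<1/q$.

Put
$$A=\sum_Sd_im_i-\sum_Um_i,\qquad V=\sum_U(w_i-1)^2\sigma_i^2 .$$
The term $A$ is the sampling error of a fully observed variable.

**Proposition 3.** *Suppose (B1)–(B4) and (S1)–(S3) hold. Suppose either that (C1) holds and $k\ge2$ is bounded, or that (C2) holds and $k\ge2$ is an arbitrary sequence.*

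1. *We have $\widehat Y_I-Y=O_P(N/\sqrt n)$ and*
$$\widehat Y_I-Y=A+\sum_U(w_i-1)\varepsilon_i+o_P(N/\sqrt n).$$
2. *If $\sqrt n\,A/N$ converges in law to $\mathcal N(0,v_0)$ with $v_0\ge0$, then*
$$\frac{\widehat Y_I-Y}{(N^2v_0/n+V)^{1/2}}\ \longrightarrow\ \mathcal N(0,1)\quad\text{in law}.$$
3. *Suppose that $k=o(n)$ or that $\sigma^2$ is constant. For any uniformly consistent estimator $\hat m$ of $m$, the term $V$ may be replaced by*
$$\widehat V=\sum_{S_r}w_i(w_i-1)\{y_i-\hat m(x_i)\}^2 .$$

A hot-deck restricted to the two nearest neighbors is thus root-$n$ consistent in every dimension, with no smoothness of $f$ or $\theta$ beyond continuity. The use of piecewise polynomials is classical in regression (Cattaneo and Farrell, 2013). Here they only enter the donor probabilities.

The exponent $q/2$ is the natural limit. By the lower bound of Robins et al. (2009), no estimator is uniformly root-$n$ consistent when $s<q/2$ and $\theta$ has arbitrarily low smoothness.

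### 6.2 Response model and efficiency

Let $\bar w_i=d_i+\sum_jd_j\psi_{ij}$. Property 2 of Hasler and Tillé (2015) assumes that $d_i/\bar w_i$ equals the response probability. For large neighborhoods, an asymptotic form of this identity can be proved.

**Proposition 4.** *Suppose the assumptions of Proposition 3 hold with (C2), $k\to\infty$ and $k=o(M)$.*

1. *$\sum_{S_r}(\bar w_i-d_i/\theta_i)^2=o_P(N^2/n)$.*
2. *With expectations taken under $\mu$,*
$$\frac{nV}{N^2}=\mathrm E\Big(\frac{u\sigma^2}{\theta}\Big)-\frac nN\,\mathrm E(\sigma^2)+\mathrm E\{u(1-\theta)\sigma^2\}+o_P(1).$$
3. *If $y$ is added to the balancing variables in the selection of the donors, then*
$$\widehat Y_I=\sum_Sd_i\Big\{m_i+\frac{r_i}{\theta_i}(y_i-m_i)\Big\}+o_P(N/\sqrt n).$$

The last expectation in part 2 is the imputation variance. Balancing on the auxiliary variables does not remove it. Balancing on $y$ does, an idea that goes back to Chauvet, Deville and Haziza (2011).

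Part 3 gives the augmented estimator with the true $m$ and $\theta$. For independent observations, that estimator attains the semiparametric efficiency bound (Robins, Rotnitzky and Zhao, 1994).

## 7 Conclusion

The b$k$NNI needs neither exact balance nor an exact variance approximation. Two neighbors are enough for its calibration to be solvable and for its total estimator to be asymptotically normal.

Some cases are not covered. The auxiliary variables are bounded and $\Sigma$ is nonrandom. Existence is proved under (B2), and not for all designs satisfying (A1) and (A2). Under (C1), normality is proved only for bounded $k$. The boundary case $s=q/2$ is not treated.

## Appendix: Proofs

Each class is rescaled to the unit cube. Let $\rho_j$ be the distance from $j$ to its farthest neighbor after rescaling, and put
$$h=(k/M)^{1/q},\quad u_i=\frac{nd_i}N,\quad K_i=\sum_j\phi_{ij},\quad W_i=\sum_j\psi_{ij},\quad D_i=\#\{j:i\in\mathrm{knn}(j)\}.$$
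Note that $K_i\le D_i$ and $W_i\le D_i$. We shall use the decomposition
$$\widehat Y_I-\widehat Y=\sum_S(w_i-d_i)\varepsilon_i+\mathcal R,\qquad \mathcal R=\sum_{i,j}d_j\phi_{ij}(m_i-m_j).\tag{2}$$

### Proof of Proposition 1

Two lemmas are needed. The first uses the cone argument of Stone (1977). The potential function in the second follows an idea from Bansal (2019).

**Lemma 1.** *Condition on the auxiliary values and on $S$. There is a constant $C_0$ such that $\Pr(D_i>t)\le Ce^{-ct}$ for $t\ge C_0k$. In each class, $\|\sum_j\rho_j^q\|_p\le C_pk$ for every $p\ge1$.*

*Proof.* Cover the space by a fixed number of cones with apex $x_i$, within which all angles are less than $\pi/3$. If $v$ and $v'$ lie in one cone and $0<|v'|\le|v|$, then $|v-v'|<|v|$.

List the sampled units of each cone by increasing distance from $x_i$. A nonrespondent listed after $k$ respondents cannot have $i$ as a neighbor. The same holds for the units located at $x_i$, when they are listed backwards from $i$ in the cyclic order of labels. Hence $D_i$ is at most a sum of boundedly many waiting times for $k$ successes, each trial succeeding with probability at least $\theta_0$. The binomial tail bound gives the first claim.

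The same bound holds for $D(z)=\#\{j:|z-x_j|<\rho_j\}$ at any point $z$ that is not a sample point. Now $\sum_j\rho_j^q=c\int D(z)\,dz$, and $D$ vanishes outside a fixed bounded set. Minkowski's inequality gives the second claim. ∎

In particular,
$$\mathrm E(D_i/k)^3\le C,\qquad \mathrm E\big[D_i^3\,1\{D_i>C_0k\}\big]\le C.\tag{3}$$

**Lemma 2.** *Suppose (S1) holds, and let $\Delta(t)$ be the increments of $\Psi$. For predictable coefficients satisfying $|\alpha_{ij}(t)|\le\bar\alpha_{ij}$,*
$$\mathrm E_I\Big(\sum_t\sum_{i,j}\alpha_{ij}(t)\Delta_{ij}(t)\Big)^2\le L\sum_{i,j}\bar\alpha_{ij}^2\psi_{ij},\tag{4}$$
*where $\mathrm E_I$ refers to the selection of donors. Moreover, for $v>0$,*
$$\Pr\nolimits_I\Big(\max_t\sum_j\Psi_{ij}(t)\ge2W_i+v\Big)\le e^{-v/(4L)}.\tag{5}$$

*Proof.* The increments are orthogonal, each has at most $L$ nonzero cells, and $\mathrm E_I\sum_t\Delta_{ij}(t)^2\le\psi_{ij}$. The Cauchy–Schwarz inequality gives (4).

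For (5), let $\chi(p)=2p-p^2$, and let $X$ be an increment of $(4L)^{-1}\sum_j\chi(\Psi_{ij})$. Then $|X|\le1/4$ and $X^2\le(4L)^{-1}\sum_j\Delta_{ij}^2$. The conditional mean of $X$ is that of $-(4L)^{-1}\sum_j\Delta_{ij}^2$. Since $e^X\le1+X+X^2$, the process $\exp\{(4L)^{-1}\sum_j\chi(\Psi_{ij})\}$ is a supermartingale. Apply the maximal inequality, using $p\le\chi(p)\le2p$. ∎

*Proof of parts 1 and 2.* Assumptions (A1)–(A3) give $\mathrm E(\widehat Y-Y)^2\le CN^2/n$ and $\mathrm EA^2\le CN^2/n$. They also give $\mathrm E(\#S)\ge cn$ and $\mathrm{Var}(\#S)\le Cn$, so $\Pr(S_r=\emptyset)\to0$.

Given the donors, the first term of (2) has second moment at most $C(N/n)^2(n_m+\sum K_i^2)$. By (4), $\mathrm E_IK_i^2\le W_i^2+LW_i$. If $\max\psi_{ij}\le\Gamma/k$, then
$$\sum_iW_i^2\le\frac\Gamma k\sum_iW_iD_i\le\frac\Gamma k\Big(C_0kn_m+\sum_iD_i^2\,1\{D_i>C_0k\}\Big).$$
By (3), the right side has expectation at most $C\Gamma n$.

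In part 1, calibration gives $\mathrm E_I\mathcal R=0$, and (4) gives $\mathrm E_I\mathcal R^2\le C(N/n)^2n_m$.

In part 2, take $\Gamma=k$ and use
$$|\mathcal R|\le C\frac Nn\sum_j\omega(\rho_j)\le C\frac Nn\,\omega(h)\sum_j\{2+(\rho_j/h)^q\}.$$
By Lemma 1, the last sum has expectation at most $Cn$. ∎

*Proof of part 3.* Let $\Lambda=\lfloor(n-1)/(2k-1)\rfloor$ and $b=\Lambda(k-1)/4$, so that $b\ge(n-1)/24$. For $\ell=1,\dots,\Lambda$, place

- $k-1$ units at $10\ell$, with $\theta=1/2$;
- one unit at $10\ell+1$, with $\theta=1$;
- $k-1$ units at $10\ell-2$, with $\theta=1$.

Add one unit at $10\Lambda+1+b$ with $\theta=1/2$, and put any remaining units at $-10$ with $\theta=1$. The $y_i$ are independent standard normal. Rescaling the positions to $[0,1]$ changes nothing.

With probability tending to $1/2$, the rightmost unit and more than $b+3$ other units fail to respond. On this event, the mean displacement from the rightmost unit to its donor lies in $[-b-3,-b]$. Every other nonrespondent has neighbors at displacements $1$ and $-2$, and possibly $0$. A calibrated matrix that is positive on all neighborhoods therefore exists.

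In any calibrated matrix, the $W_i$ of the $\Lambda$ units at $10\ell+1$ must sum to at least $b$. Hence
$$\mathrm E_I\sum K_i^2\ge\sum W_i^2\ge b^2/\Lambda\ge cnk.$$
Given the donors, $\widehat Y_I-Y$ is normal with variance $n_m+\sum K_i^2$, which gives the lower bound. If $k\ge cn$, then $\sum K_i^2$, being at most $n^2$, is of order $n^2$ with probability bounded away from zero. Consistency then fails. ∎

### Proof of Proposition 2

Work modulo constants in $\mathcal P$, and let $\|g\|$ be the Lipschitz constant of $g$ on the unit cube. In each class, define
$$\Phi(g)=\sum_{j}u_j\log\Big\{\frac1{\#\mathrm{knn}(j)}\sum_{i\in\mathrm{knn}(j)}e^{g(x_i)-g(x_j)}\Big\}.$$
This function is convex and vanishes at $0$. Its gradient vanishes at $g$ exactly when $\psi(g)$ is calibrated. So if $\Phi>0$ on a sphere centered at $0$, a solution $\hat g$ lies inside that sphere.

An event holds *with overwhelming probability* (w.o.p.) if, under $p^\circ$, its probability is $1-O(n^{-a})$ for every $a$, uniformly in the class, $k$ and $g$. By (B2), polynomially many such events hold together with probability tending to one under the actual design.

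Under $p^\circ$, the number $M'$ of sampled units in a class is binomial with mean of order $M$. Given $M'$, their pairs $(x_i,r_i)$ are independent and identically distributed. The numbers of respondents and of nonrespondents are w.o.p. of order $M$. By Lemma 1, w.o.p.
$$\max_iD_i/k\le C\log^2n.\tag{6}$$

Under (C2), given any $M'$ of order $M$, the binomial tail bound gives
$$\Pr(\rho_j>th\mid x_j)\le e^{-ckt^q}\qquad(t\ge C).\tag{7}$$
Using (7) under (C2), and Lemma 1 with $q\ge2$ under (C1), we obtain
$$\Big\|\sum_j(\rho_j/h)^2\Big\|_p\le C_pM\qquad(p\ge1).\tag{8}$$

**Lemma 3.** *Let $Z$ be a function of the list of pairs $(x_i,r_i)$ in a class, bounded by a fixed power of $n+M'$. Suppose that, given any $M'$ of order $M$, w.o.p. the deletion of any one unit changes $Z$ by at most $M^{1/5}$. Then $|Z-\mathrm EZ|\le M^{9/10}$ w.o.p., the expectation being taken under $p^\circ$.*

*Proof.* Let $Z^{(i)}$ be the value of $Z$ when unit $i$ is resampled. Given $M'$, the square function inequality of Burkholder (1973) yields, for $p\ge2$,
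$$\|Z-\mathrm E(Z\mid M')\|_p^2\le C_p\sum_i\|Z-Z^{(i)}\|_p^2\le C_pM^{7/5}.$$
The conditional means at consecutive values of $M'$ differ by at most $2M^{1/5}$, and $|M'-\mathrm EM'|\le M^{3/5}$ w.o.p. Hence $\mathrm E(Z\mid M')=\mathrm EZ+O(M^{4/5})$ w.o.p. Apply Markov's inequality with $p$ large, recalling that $M\ge n^\delta$. ∎

**Lemma 4.** *Suppose (C1) or (C2) holds. For each $T\in(0,1]$ there is $h_0>0$ with the following property. With probability tending to one, $\Phi(g)>0$ for all classes, all $k\ge2$ with $h\le h_0$, and all $g$ with $\|g\|=T/h$.*

*Proof.* **Step 1: reduction to pairs.** For small $h_0$, the class has more than $k$ respondents w.o.p. Let $\xi_{ij}=g(x_i)-g(x_j)$ and
$$F_j=\binom k2^{-1}\sum_{\{i,l\}\subset\mathrm{knn}(j)}\Big\{\frac{\xi_{ij}+\xi_{lj}}2+\log\cosh\frac{\xi_{ij}-\xi_{lj}}2\Big\}.$$
The summand equals $\log\{(e^{\xi_{ij}}+e^{\xi_{lj}})/2\}$, so $|F_j|\le\rho_j/h$. By concavity of the logarithm, $\Phi(g)\ge\sum_ju_jF_j$. For any fixed $\eta>0$, (B2) then gives, with probability tending to one,
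$$\Phi(g)\ge Z(g):=\sum_ju(x_j)\,(F_j-\eta|F_j|).$$
We set $Z=0$ if there are at most $k$ respondents.

**Step 2: the mean.** We claim that $\mathrm EZ(g)\ge c_TM$ for small $h_0$ and $\eta$ and large $n$. By (8), the term in $\eta$ has mean at most $C\eta M$. Arguing by contradiction, it is enough to show $\liminf \mathrm E\{u(x_j)F_j\}>0$ along any sequence of classes with $n\to\infty$ and $h\to0$. Here we condition on $M'$ and on $j$ being a nonrespondent. Write $g=(T/h)g_0$. We may assume that $g_0$ converges to a polynomial of norm one.

Let $x=x_j$, and let $\rho'$ be the distance to the $(k+1)$th nearest respondent. By exchangeability, ties may be broken by independent uniform marks. Condition on $x$, on $\rho'$ and on the mark of that respondent. The $k$ neighbors, in random order, are then $x+\rho'v_1,\dots,x+\rho'v_k$, where the $v_i$ are independent with a common law $\nu$. This law is the respondent law restricted to the ball, with a fraction of its boundary, and rescaled to the unit ball.

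We distinguish two kinds of points $x$.

- At *regular* points, $\rho'/h$ is bounded away from $0$ and $\infty$ in probability, and $\nu$ tends in probability to the uniform law in total variation.
- At the other points, $\rho'/h\to0$ in probability.

Under (C2), the rescaled respondent densities are equicontinuous and bounded above and below. Also, the ball meets the boundary of the class with probability tending to zero. So $x$ may be treated as regular.

Under (C1), we apply the differentiation theorem (Rudin, 1987, Chapter 7) to the respondent law, which is equivalent to $\mu$. Its absolutely continuous part is carried by Lebesgue points of positive density at which the singular part has derivative zero. These points are regular, and they have positive probability. Its singular part is carried by points where the derivative is infinite, and there $\rho'/h\to0$.

The conditional mean of the linear part of $F_j$ is
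$$\frac Th\int\{g_0(x+\rho'v)-g_0(x)\}\,\nu(dv).$$
It is bounded by $\rho'/h$, and also by $C(\rho'/h)\{|\int v\,d\nu|+\rho'\}$. It therefore tends to zero in probability at both kinds of points. By (8) with $k+1$ in place of $k$, it is bounded in $L^2$. Hence it tends to zero in $L^1$.

The $\log\cosh$ part is nonnegative. The gradient of the limit of $g_0$ vanishes only on a Lebesgue null set. So, with probability bounded away from zero, $x$ is regular and the argument of $\log\cosh$,
$$\frac{T\rho'}{2h}\big\{\nabla g_0(x)^\top(v_1-v_2)+O(\rho')\big\},$$
exceeds a positive constant in absolute value. The claim follows.

**Step 3: concentration.** Define $Z'$ like $Z$, with each $\xi_{ij}$ clipped to $[-M^{1/10},M^{1/10}]$. Then
$$|Z-Z'|\le CM^{-1/10}\sum_j(\rho_j/h)^2,$$
which by (8) is $o(M)$, both w.o.p. and in mean.

Deleting a nonrespondent changes $Z'$ by at most $CM^{1/10}$. Deleting respondent $i$ replaces one neighbor in each of $D_i$ neighborhoods, and so changes $Z'$ by at most $CM^{1/10}D_i/k$. By (6), Lemma 3 applies to $Z'$. Thus $Z(g)\ge c_TM/2$ w.o.p.

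Finally, $Z$ is $CM'$-Lipschitz in $g$, and the sphere has a $1/M$-net of polynomial size. A union bound over this net, the classes and $k$ ends the proof. ∎

*Proof of Proposition 2.* Lemma 4 with $k=2$, together with homogeneity, gives
$$\sum_ju_j\max_{i\in\mathrm{knn}(j)}\{g(x_i)-g(x_j)\}>0\qquad\text{for all nonconstant }g.$$
The left side is nondecreasing in $k$, and $\Phi(g)$ is at least the left side minus $\log k\sum_ju_j$. So $\Phi$ is coercive for every $k\ge2$, and it has a minimizer $\hat g$.

For convergence, we use Theorem 3.2 of Csiszár (1975). It states that, on a finite set, alternating information projections onto linear families converge to the projection of the initial law onto their intersection, provided that the intersection contains a law absolutely continuous with respect to the initial one.

Consider the laws proportional to $d_j\psi_{ij}$ on the cells with $i\in\mathrm{knn}(j)$. Raking is the projection onto the moment constraints. It has a finite solution, because $\psi(\hat g)$ is feasible and positive. Normalization is the projection onto the column constraints. The projection onto the intersection is $\psi(\hat g)$, since $\log\{\psi(\hat g)/\psi(0)\}$ lies in the span of the constraint functions. ∎

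### Proof of Proposition 3

Three more lemmas are needed.

**Lemma 5.** *Suppose (C2) holds and $h\ge h_0>0$. There are constants $t,c$ such that, with probability tending to one, the following holds in every class. We have $\Phi>0$ on $\{\|g\|=t\}$. On $\{\|g\|\le t\}$, the second derivative of $\Phi$ in every unit direction is at least $cM$.*

*Proof.* Every cube of a fixed grid contains w.o.p. numbers of respondents and of nonrespondents comparable to $M$ times its volume. Hence, for some $r_0>0$, each $\mathrm{knn}(j)$ contains all respondents within distance $r_0$ of $x_j$.

Let $\|g_0\|=1$. Its second derivatives are bounded by a constant. So there are a cube $B$ of a fixed grid and a vector $v$ with $|v|\le r_0/2$ such that $B+v$ lies in the class and $g_0(x+v)-g_0(x)\ge c_1$ on $B$. The constant $c_1>0$ does not depend on $g_0$.

Fix $\tau\le\min(r_0/2,c_1/4)$. Each $j$ has at least $c_\tau M$ neighbors within $\tau$ of $x_j$. If $x_j\in B$, it also has at least $c_\tau M$ neighbors within $\tau$ of $x_j+v$. Therefore
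$$\Phi(tg_0)\ge M\{t(c_2-C\tau)-C_\tau\},$$
with $c_2>0$ independent of $\tau$. This is positive if $\tau$ is chosen small and then $t$ large.

For $\|g\|\le t$, the nonzero $\psi_{ij}(g)$ are of exact order $1/M$. The second derivative in direction $g_0$ is $\sum_ju_j\mathrm{Var}_{\psi_{\cdot j}(g)}(g_0)$. For $x_j\in B$, the two groups of neighbors just found make this variance at least a positive constant. ∎

**Lemma 6.** *Under the assumptions of Proposition 3, $\sum_iW_i^3=O_P(n)$ and $\sum_iK_i^3=O_P(n)$.*

*Proof.* By (5), $\mathrm E_IK_i^3\le C(1+W_i^3)$, so only the first bound needs proof. For bounded $k$, it follows from (3).

Under (C2), take $h_0$ from Lemma 4 with $T=1$. If $h\ge h_0$, Lemma 5 gives $\psi_{ij}\le C/M$, so $W_i\le C$.

If $h\le h_0$, then $\psi_{ij}\le k^{-1}e^{2\rho_j/h}$. Call $j$ *bad* if $\rho_j>C_1h$, where $C_1$ is chosen in (7) so that this has probability at most $e^{-k}$. The other columns contribute at most $CD_i/k$ to $W_i$, which is handled by (3).

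If $k\ge\log^2n$, there is w.o.p. no bad column. Otherwise, deleting a unit changes the number of bad columns by at most $C\log^4 n$, by (6). Lemma 3 then bounds this number in each class by $CMe^{-k}+M^{9/10}\le CM/k^2$. The contribution $B_i$ of the bad columns to $W_i$ satisfies $B_i\le D_i$ and $\sum_iB_i\le Cn/k^2$. Hence
$$\sum_iB_i^3\le(C_0k)^2\sum_iB_i+\sum_iD_i^3\,1\{D_i>C_0k\}=O_P(n).\qquad∎$$

**Lemma 7.** *Under the assumptions of Proposition 3, $nV/N^2$ differs by $o_P(1)$ from a nonrandom sequence.*

*Proof.* Passing to subsequences, we may assume that $h\to0$ or that $h\ge h_0>0$. For a matrix $\Psi$, put $\tilde w_i=u_i+\sum_ju_j\Psi_{ij}$ and
$$H(\Psi)=\sum_{i\in S_r}\sigma_i^2\Big\{\tilde w_i^2-\frac{2n}N\tilde w_i+\sum_ju_j^2\Psi_{ij}(1-\Psi_{ij})\Big\}.$$
Then
$$nV/N^2=H(\phi)/n+(n/N)\,\mathrm E(\sigma^2)+o_P(1).\tag{9}$$
The function $H$ is affine in each entry, and $|\partial H/\partial\Psi_{ij}|\le C(1+\sum_l\Psi_{il})$.

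**Step 1: $H(\phi)=H(\psi)+o_P(n)$.** One step of the selection changes $H$ by
$$\nabla H\cdot\Delta+\sum_i\sigma_i^2\sum_{j\ne l}u_ju_l\Delta_{ij}\Delta_{il}.$$
By Lemma 6, $\max W_i=O_P(n^{1/3})$. By (5), all row sums of $\Psi$ therefore stay below $n^{2/5}$ with probability tending to one. Stopping the process at that level and using (4), the linear terms sum to $O_P(n^{9/10})$.

For the quadratic terms, consider the moment when a column $l$ is taken up, $a$ columns being available. Among the earlier columns, only the cells $(i,j)$ that are fractional at this moment can still move, and there are at most $L$ of them. For each, the Cauchy–Schwarz inequality bounds the conditional mean of $\sum_t|\Delta_{ij}\Delta_{il}|$ by $\psi_{il}^{1/2}$. Averaging over the uniform choice of $l$ gives at most $(W_i/a)^{1/2}$.

Summing over $a$, the quadratic terms of a class have mean absolute sum at most $C(M\max_iW_i)^{1/2}$, with the maximum taken in the class. By Lemma 6 and Jensen's inequality, the sum over classes is $O_P(J^qM^{2/3})=o_P(n)$.

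**Step 2: replacing $\hat g$.** We show that each class has a nonrandom $g^*$ such that, summing over all classes,
$$\sum_{i,j}|\psi_{ij}-\psi_{ij}(g^*)|=o_P(n).\tag{10}$$
Column $j$ contributes at most $C\|\hat g-g^*\|\rho_j$.

If $h\to0$, take $g^*=0$. Lemma 4 holds for every $T$, so $h\|\hat g\|\to0$ in probability, uniformly over classes. Lemma 1 gives $\sum_j\rho_j/h=O_P(n)$, and (10) follows.

If $h\ge h_0$, take $t$ from Lemma 5, and let $\Phi^\circ$ be $\Phi$ with $u(x_j)$ in place of $u_j$. For $\|g\|\le t$, deleting a unit changes $\Phi^\circ(g)$ by $O(1)$ w.o.p., because all neighborhoods have size of order $M$. Lemma 3, a net argument and (B2) give $\Phi-\mathrm E\Phi^\circ=o_P(M)$, uniformly on this ball and over classes. Let $g^*$ minimize $\mathrm E\Phi^\circ$ on the ball. Then $\Phi(g^*)\le\Phi(\hat g)+o_P(M)$. The strong convexity in Lemma 5 gives $\|\hat g-g^*\|=o_P(1)$ uniformly, and (10) follows.

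**Step 3: conclusion.** The row sums $W_i^*$ of $\psi(g^*)$ satisfy $\sum W_i^{*3}=O_P(n)$. This follows from (3) in the first case and from $W_i^*\le C$ in the second. The gradient bound and the Cauchy–Schwarz inequality give
$$|H(\psi)-H(\psi(g^*))|\le C\Big\{\sum_{i,j}|\psi_{ij}-\psi_{ij}(g^*)|\Big\}^{1/2}\Big\{\sum_i(1+W_i+W_i^*)^3\Big\}^{1/2}=o_P(n).$$
Replacing each $u_i$ by $u(x_i)$ also changes $H(\psi(g^*))$ by $o_P(n)$.

After this replacement, deleting a unit changes the contribution of its class by at most $C(1+\max D_i/k)^2$. By (6) and Lemma 3, the sum over classes is within $J^qM^{9/10}=o(n)$ of a nonrandom number. ∎

*Proof of Proposition 3.* In each class, let $P$ be the polynomial given by (B4). It is bounded on the class. By (1),
$$\mathcal R=\sum_{\text{classes}}\ \sum_{i,j}d_j(\phi_{ij}-\psi_{ij})P(x_i)+o_P(N/\sqrt n).$$
The class terms are conditionally independent and centered, and by (S3) they are bounded by $CN/n$. Their sum is $O_P(J^{q/2}N/n)=o_P(N/\sqrt n)$. With (2), this proves the expansion. Lemma 6 gives $V=O_P(N^2/n)$, and we saw that $\mathrm EA^2\le CN^2/n$. Part 1 follows.

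Since $w_i-1\ge\sum_jd_j\phi_{ij}$ on $S_r$, we have $V\ge c\sum_{S_m}d_j^2\ge cN^2/n$ with probability tending to one. By Lemma 6,
$$\sum_U|w_i-1|^3=O_P(N^3/n^2)=o_P(V^{3/2}).$$
Condition on the auxiliary values, $S$, $S_r$ and $\phi$. By Lyapunov's theorem, $V^{-1/2}\sum_U(w_i-1)\varepsilon_i$ is conditionally asymptotically standard normal. It is therefore asymptotically independent of $A$, which is fixed by the conditioning. By Lemma 7, $nV/N^2$ is asymptotically nonrandom. Part 2 follows.

For part 3, note that
$$V-\sum_{S_r}w_i(w_i-1)\sigma_i^2=\sum_U\sigma_i^2-\sum_{S_r}w_i\sigma_i^2 .$$
By (A1) and (A2), the right side equals $\sum_{i,j}d_j\phi_{ij}(\sigma_j^2-\sigma_i^2)+o_P(N)$. The sum vanishes if $\sigma^2$ is constant. If $k=o(n)$, it is $o_P(N)$ by uniform continuity, since Lemma 1 shows that the average distance to a donor is $O_P\{(k/n)^{1/q}\}$ before rescaling. Note that $N\le CN^2/n$.

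Next, the inequality of von Bahr and Esseen (1965) states that $\mathrm E|\sum X_i|^{3/2}\le2\sum \mathrm E|X_i|^{3/2}$ for independent centered $X_i$. With Lemma 6, it gives
$$\sum_{S_r} w_i(w_i-1)(\varepsilon_i^2-\sigma_i^2)=O_P(N^2/n^{4/3}).$$
Finally, replacing $m$ by $\hat m$ costs $o_P(1)\sum w_i^2(1+|\varepsilon_i|)=o_P(N^2/n)$. ∎

### Proof of Proposition 4

*Part 1.* That matching counts estimate a density ratio is an idea of Lin, Ding and Han (2023). We give a direct argument.

Under $p^\circ$, in a rescaled class, the respondents have intensity $Mf\theta/u$. The nonrespondents, weighted by $u$, have intensity $Mf(1-\theta)$. Consider a respondent $i$ located at $x$. Let $t$ be the radius of a ball of volume $u(x)/\{f(x)\theta(x)\}$.

A nonrespondent at $x+hv$ has $i$ as a neighbor when fewer than $k$ other respondents lie within $h|v|$ of it. Except for a vanishing fraction of points $x$ near the boundary, this count is binomial with mean $k(|v|/t)^q\{1+o(1)\}$. Since $k\to\infty$, the probability of being a neighbor tends to $1\{|v|<t\}$ for $|v|\ne t$. By (7), it is dominated by an integrable function of $v$.

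By dominated convergence, $\sum_ju(x_j)\psi_{ij}(0)$ is thus within $o(1)$ in $L^1$ of
$$k^{-1}\sum_ju(x_j)\,1\{|x_j-x|<th\}.$$
This variable has variance $O(1/k)$, and its mean is $u(x)\{1-\theta(x)\}/\theta(x)+o(1)$. Consequently,
$$Z=\sum_{i}\Big|\sum_ju(x_j)\psi_{ij}(0)-u(x_i)\frac{1-\theta_i}{\theta_i}\Big|$$
has mean $o(M)$, uniformly over classes. Deleting a unit changes $Z$ by at most $C(1+\max D_i/k)$, so Lemma 3 applies.

With (10) and (B2), we obtain $\sum_{S_r}|n\bar w_i/N-u_i/\theta_i|=o_P(n)$. The sum of the cubes of these terms is $O_P(n)$ by Lemma 6. The Cauchy–Schwarz inequality gives part 1.

*Part 2.* By (9) and the proof of Lemma 7, it suffices to evaluate $H(\psi(0))/n$. By the above, $\tilde w_i$ may be replaced by $u(x_i)/\theta_i$. The first two terms of $H$ then give $\mathrm E(u\sigma^2/\theta)-2(n/N)\mathrm E(\sigma^2)+o_P(1)$. The third term is
$$\frac{1-1/k}n\sum_ju_j^2\sum_i\psi_{ij}(0)\sigma_i^2 .$$
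By continuity of $\sigma^2$ and Lemma 1, it tends to $\mathrm E\{u(1-\theta)\sigma^2\}$. The averages of bounded functions over $S_r$ and $S_m$ used here converge by Lemma 3.

*Part 3.* The matrix $\psi$ does not depend on $y$. Given all the data, $\widehat Y_I-\sum\bar w_iy_i$ is a sum of independent centered class terms. By (S3), each is bounded by $C(N/n)\max|y_i|$, with the maximum taken in the class. By (B3), the square of this maximum has conditional mean $O(M^{2/3})$. The sum is therefore $O_P\{(N/n)J^{q/2}M^{1/3}\}=o_P(N/\sqrt n)$.

By (1) and (B4), $\sum_{S_r}\bar w_im_i=\sum_Sd_im_i+o_P(N/\sqrt n)$. By part 1, $\sum_{S_r}(\bar w_i-d_i/\theta_i)\varepsilon_i$ has conditional variance $o_P(N^2/n)$. These three estimates give the result. ∎
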